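\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ent}{Ent}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\La}{\mathcal L_a}
\newcommand{\Ls}{\mathcal L_s}
\newcommand{\Pt}{\mathcal P}
\newcommand{\muT}{\bar\mu_T}
\newcommand{\mux}{\mu_x}
\newcommand{\abs}[1]{\lvert#1\rvert}
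\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Ren}{\operatorname{R}}

\title[A Short Proof of the Space-Time LSI]{A Short Proof of the Space-Time Log-Sobolev Inequality and Hypercontractivity for Underdamped Langevin Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Lu proved a space-time logarithmic Sobolev inequality (LSI) for controlled kinetic paths in a convex potential, and deduced hypercontractivity of the underdamped Langevin semigroup on the kinetic time scale. We give a short proof of both results. We regard time as an additional position variable, equip it with a log-concave weight, and test the kinetic equation against a Brenier map in $\RR^{1+d}$. No Wasserstein distance is differentiated in time. The argument applies directly to distributional solutions, so it needs no corrector, modified entropy, or recovery sequence. It gives smaller constants than the original proof and uses none of its auxiliary assumptions on the Hessian of the potential or on the moments of the path.
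\end{abstract}

\maketitle

\section{Introduction}

A Markov semigroup is hypercontractive if, after some time, it maps $L^p$ contractively into $L^q$ with $q>p$. Nelson~\cite{Nelson} determined the sharp exponents for the Ornstein--Uhlenbeck semigroup, and Gross~\cite{Gross} showed that for reversible diffusions such estimates amount to a logarithmic Sobolev inequality (LSI). For a probability measure $\mux=\e^{-U}\ud x$ on $\RR^d$, the LSI with constant $\rho>0$ states that
\begin{equation}\label{eq:lsi}
 \Ent_{\mux}(f):=\int f\log f\ud\mux\le\frac1{2\rho}\int\frac{\abs{\nabla f}^2}{f}\ud\mux
\end{equation}
for all probability densities $f$ with respect to $\mux$.

This paper concerns the underdamped Langevin dynamics with friction $\gamma>0$,
\begin{equation}\label{eq:sde}
 \ud X_t=V_t\ud t,\qquad \ud V_t=-\nabla U(X_t)\ud t-\gamma V_t\ud t+\sqrt{2\gamma}\ud B_t .
\end{equation}
It preserves $\mu=\mux\otimes\kappa$, where $\kappa$ is the standard Gaussian measure. Densities relative to $\mu$ evolve under
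\[
 \Pt_t=\e^{t(-\La+\gamma\Ls)},\qquad \La=v\cdot\nabla_x-\nabla U\cdot\nabla_v,\qquad \Ls=-\nabla_v^*\nabla_v,
\]
where $\nabla_v^*F=-\operatorname{div}_vF+v\cdot F$. Gross's argument does not apply to $\Pt_t$. The entropy is dissipated at the rate $\gamma I_v(g)$, with $I_v(g)=\int\abs{\nabla_vg}^2/g\ud\mu$, and this rate vanishes whenever $g$ depends on $x$ alone.

Overcoming such degeneracies is the subject of hypocoercivity~\cite{VillaniHypo}. In $L^2$, Albritton, Armstrong, Mourrat, and Novack~\cite{AAMN} did so with a Poincar\'e inequality on space-time, and Cao, Lu, and Wang~\cite{CLW} obtained the sharp rate for convex $U$ in this way. Wang~\cite{Wang} proved hypercontractivity for a class of kinetic equations by coupling. For convex $U$ satisfying \eqref{eq:lsi}, Lu~\cite{Lu} proved entropy decay at the sharp rate $\sqrt\rho$. Li and Lu~\cite{LL} then established a space-time LSI and derived from it hypercontractivity on the time scale $\rho^{-1/2}$. Related entropy estimates for Hamiltonian Monte Carlo appear in \cite{MW,MSWW,BouRabee,Ober}.

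The proof in \cite{LL} transports the position marginal to $\mux$ separately at each time, and differentiates the transport cost twice in time. It requires a Wasserstein acceleration inequality, a localized stress estimate from \cite{Lu}, and a modified entropy. These tools apply to regular paths, and a long approximation argument is needed to reach paths of finite action. In later work~\cite{LLHWI}, Li and Lu derive the space-time LSI from a space-time HWI inequality. That version holds for all $T>0$, drops the growth and moment assumptions of \cite{LL}, and covers certain semiconvex potentials, which we do not consider. Its proof still relies on the acceleration inequality and on approximation by smooth controlled paths. Our purpose is to prove the theorems of \cite{LL} without either.

\subsection*{Main results}
We assume only that $U$ is smooth and convex and that \eqref{eq:lsi} holds. The notation follows \cite{LL}.

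\medskip
\noindent (1) \textbf{Space-time logarithmic Sobolev inequality.}
Let $\ud\muT=T^{-1}\ud t\ud\mu$ on $(0,T)\times\RR^{2d}$. A current $W$ \emph{drives} a path $g=\{g_t\}$ of probability densities if
\begin{equation}\label{eq:path}
 (\partial_t+\La)g=\nabla_v^*W\qquad\text{in }\mathcal D'((0,T)\times\RR^{2d}).
\end{equation}
Set
\[
 I_{v,T}(g)=\int\frac{\abs{\nabla_vg}^2}{g}\ud\muT,\qquad
 J_T(g,W)=\int\frac{\abs W^2}{g}\ud\muT,\qquad
 \mathcal A_T(g)=\inf_{W\text{ drives }g}J_T(g,W).
\]
Theorem~\ref{thm:stlsi} states that, for every $T>0$ and every path of finite entropy,
\begin{equation}\label{eq:intro-stlsi}
 \Ent_{\muT}(g)\le18\Bigl[\Lambda_T\,I_{v,T}(g)+\frac1\rho\mathcal A_T(g)\Bigr],
 \qquad \Lambda_T:=\max\Bigl\{1,\frac{64}{\rho T^2}\Bigr\}.
\end{equation}
This contains the main theorem of \cite{LL}, in which the constant is at least $98$ and $T$ is at least $36\rho^{-1/2}$.

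The idea is to transport time and position together. Write $z=(t,x)$ and $\bar v=(1,v)$, so that $\partial_t+v\cdot\nabla_x=\bar v\cdot\nabla_z$. Choose a log-concave probability density $w$ on $(0,T)$ that vanishes at both ends. Then $w\ud t\ud\mux=\e^{-\bar U}\ud z$ with $\bar U$ convex. Let $q(z)=\int g\ud\kappa$, and let $\nabla\Phi$ be the Brenier map from $q\e^{-\bar U}$ to $\e^{-\bar U}$. The Monge--Amp\`ere equation reads
\[
 \log q=\log\det\nabla^2\Phi+\bar U-\bar U(\nabla\Phi).
\]
On the other hand, testing \eqref{eq:path} against $w\,\bar v\cdot(\nabla\Phi-z)$ and using the convexity of $\bar U$ bounds the mean of
\[
 \bar v\cdot(\nabla^2\Phi-\Id)\bar v+\bar U-\bar U(\nabla\Phi).
\]
A Gaussian integral compares the first terms of these two expressions, at the cost of the conditional velocity entropy. This proves \eqref{eq:intro-stlsi} with the weight $w$ on the left. The usual bound on the variation of the entropy in time then removes the weight. All derivatives fall on the test function, and the only term that contains $\nabla^2\Phi$ is nonnegative. Fatou's lemma therefore handles the lack of smoothness of $\Phi$.

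\medskip
\noindent (2) \textbf{Hypocoercive hypercontractivity.}
Theorem~\ref{thm:hyper} states that, for all $\gamma,T>0$ and $p>1$,
\begin{equation}\label{eq:intro-hyper}
 \norm{\Pt_Tf}_{L^{1+\alpha_T(p-1)}(\mu)}\le\norm f_{L^p(\mu)},
 \qquad
 \alpha_T:=1+\frac1{20}\min\Bigl\{\frac{\gamma\rho T^3}{64},\ \gamma T,\ \frac{\rho T}{\gamma}\Bigr\}.
\end{equation}
We use the forward/backward interpolation of \cite{LL}, which goes back in the reversible case to \cite{Neveu,BE}. By keeping the forward and backward dissipations apart we reach every $p$ directly, without a critical pair of exponents or the Riesz--Thorin theorem. The three scales in $\alpha_T$ are those found for entropy decay in \cite{LLHWI}.

\medskip
\noindent (3) \textbf{R\'enyi divergence decay.}
As in \cite{LL}, iterating \eqref{eq:intro-hyper} gives exponential decay of R\'enyi divergences. Corollary~\ref{cor:renyi} gives the rate $\frac1{24}\min\{\gamma,\rho/\gamma\}$.

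\subsection*{Discussion}
For a path that depends on neither $t$ nor $v$, our argument reduces to Cordero-Erausquin's transport proof~\cite{Cordero} of the HWI inequality of Otto and Villani~\cite{OV}. Pairing a positive space-time tensor, such as $\int\bar v\otimes\bar v\,g\ud\kappa$, with the Hessian of a Brenier potential is the mechanism of Serre's compensated integrability~\cite{Serre}, where it yields a gain of integrability. Time and position are also treated together in the $L^2$ theory~\cite{AAMN,CLW}. Lemma~\ref{lem:gauss} is a $(1+d)$-dimensional form of the Gaussian entropy bounds on the velocity covariance used in \cite{Lu,LLHWI,Ober}. The energy cutoff and the truncation of the entropy follow \cite[Lemma 3.4]{LL}. What we add is the use of a space-time Brenier map, with a log-concave weight in time, to bound the entropy of a kinetic path. No result of \cite{Lu,LL,LLHWI} is used in the proofs.

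\section{Setting and preliminaries}\label{sec:setting}

The following assumption is in force throughout.

\begin{assumption}\label{ass}
The potential $U\in C^\infty(\RR^d)$ is convex, and $\mux=\e^{-U}\ud x$ is a probability measure satisfying \eqref{eq:lsi}.
\end{assumption}

A quotient $\abs F^2/g$ is $0$ where $F$ and $g$ both vanish, and $+\infty$ where only $g$ does. A Fisher information is $+\infty$ unless the weak gradient in it is a locally integrable function.

\begin{definition}
A \emph{finite-action pair} on $(0,T)$ consists of a measurable $g\ge0$, with $\int g_t\ud\mu=1$ for a.e.\ $t$, and a measurable current $W$ that drives it, such that $I_{v,T}(g)$ and $J_T(g,W)$ are finite.
\end{definition}

For such a pair, $W\in L^1(\muT)$ and $W=gA$ with $A\in L^2(g\muT)$. Equation \eqref{eq:path} means that
\begin{equation}\label{eq:weak}
 \int_0^T\!\!\int\bigl(\partial_t\zeta+\La\zeta+A\cdot\nabla_v\zeta\bigr)\,g\ud\mu\ud t=0
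\end{equation}
for $\zeta\in C_c^\infty((0,T)\times\RR^{2d})$. It remains true for $\zeta\in C_c^\infty([0,T]\times\RR^{2d})$ vanishing at $t=0$ and $t=T$. Indeed, a time cutoff at distance $\eps$ from the ends has derivative $O(\eps^{-1})$, supported on a set of mass $O(\eps)$ where $\zeta=O(\eps)$.

We use five classical facts. A superscript $\eps$ denotes convolution with a smooth, nonnegative, compactly supported mollifier at scale $\eps$.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:gibbs} \emph{Gibbs inequality.} If $h$ is a probability density with respect to a probability measure $\lambda$, and $f\in L^1(h\lambda)$, then $\int fh\ud\lambda\le\Ent_\lambda(h)+\log\int\e^f\ud\lambda$.

\item\label{F:tal} \emph{Gaussian LSI and Talagrand's inequality} \cite{Gross,OV}. The measure $\kappa$ satisfies \eqref{eq:lsi} with constant $1$. The LSI for $\mux$ implies $W_2^2(f\mux,\mux)\le\frac2\rho\Ent_{\mux}(f)$ for all probability densities $f$, and likewise for $\kappa$. In particular, the second moments of $f\mux$ and $h\kappa$ are at most $C(1+\Ent_{\mux}(f))$ and $C(1+\Ent_\kappa(h))$.

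\item\label{F:alex} \emph{Alexandrov's theorem} (see \cite{VillaniTopics}). A convex function $\Phi:\RR^n\to\RR$ has a second-order Taylor expansion at almost every point, and this defines $\nabla^2\Phi\succeq0$. Inserting the expansion into the convolution shows that $\nabla\Phi^\eps\to\nabla\Phi$ and $\nabla^2\Phi^\eps\to\nabla^2\Phi$ at each such point.

\item\label{F:brenier} \emph{Brenier--McCann theorem} \cite{Brenier,McCann}, \cite[Theorems 2.12 and 4.8]{VillaniTopics}. Let $\nu_0=f_0\ud z$ and $\nu_1=f_1\ud z$ be probability measures on $\RR^n$. Suppose that $\nu_0$ has a finite second moment and that $\nu_1$ is supported in a compact convex set $K$. Then there is a convex $\Phi:\RR^n\to\RR$, with $\nabla\Phi\in K$ a.e., such that $\nabla\Phi$ pushes $\nu_0$ to $\nu_1$ and
\[
 \int\abs{\nabla\Phi-z}^2\ud\nu_0=W_2^2(\nu_0,\nu_1),\qquad f_0=f_1(\nabla\Phi)\det\nabla^2\Phi\quad\nu_0\text{-a.e.}
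\]
(To make a Brenier potential $\Phi$ finite with gradient in $K$ on the whole space, replace it by $\sup_{y\in K}\{z\cdot y-\Phi^*(y)\}$.)

\item\label{F:fried} \emph{Friedrichs' commutator lemma} (see \cite[Lemma II.1]{DL}). If $D$ is a first-order differential operator with smooth coefficients and $f\in L^1_{\rm loc}$, then $Df^\eps-(Df)^\eps\to0$ in $L^1_{\rm loc}$.
\end{enumerate}

Since $U$ is convex and $\e^{-U}$ is integrable, the energy $H=U-\min U+\abs v^2/2$ has compact sublevel sets. Fix a smooth $\chi:\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_R=\chi(H/R)$ for $R\ge1$. Then $\chi_R\in C_c^\infty(\RR^{2d})$, and $\chi_R=1$ on any given compact set for large $R$. Because $\La H=0$, and $\abs v^2\le4R$ on the support of $\chi_R$,
\begin{equation}\label{eq:cutoff}
 \La\chi_R=0,\qquad (1+\abs v)\abs{\nabla_v\chi_R}+\abs{\Ls\chi_R}\le C,
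\end{equation}
with $C$ independent of $R$.

\begin{lemma}[Balance law]\label{lem:balance}
If $f,F,r\in L^1(\muT)$ satisfy $(\partial_t+\La)f=\nabla_v^*F+r$ in distributions, then $\frac{\ud}{\ud t}\int f_t\ud\mu=\int r_t\ud\mu$ in $\mathcal D'((0,T))$.
\end{lemma}

\begin{proof}
Test against $\theta(t)\chi_R$ with $\theta\in C_c^\infty((0,T))$. Let $R\to\infty$, using \eqref{eq:cutoff} and dominated convergence.
\end{proof}

\section{Space-time logarithmic Sobolev inequality}\label{sec:stlsi}

We first prove the inequality with a weight in time, and then remove the weight.

\subsection{The weighted inequality}
For $z=(t,x)\in\Omega:=(0,T)\times\RR^d$ and $v\in\RR^d$, let
\[
 w(t)=\frac2T\sin^2\frac{\pi t}T,\qquad \bar U(z)=U(x)-\log w(t),\qquad \bar v=(1,v).
\]
The function $\bar U$ is smooth, convex, and bounded below on $\Omega$. The measure $\sigma=\e^{-\bar U}\ud z$ on $\Omega$ has mass one, and
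\begin{equation}\label{eq:w}
 w\le\frac2T,\qquad \frac{(w')^2}{w}=\frac{8\pi^2}{T^3}\cos^2\frac{\pi t}T\le\frac{8\pi^2}{T^3}.
\end{equation}

\begin{lemma}[Gaussian determinant bound]\label{lem:gauss}
Let $M$ be a symmetric positive definite matrix of size $1+d$, and let $h$ be a probability density with respect to $\kappa$ of finite entropy. Then
\[
 \log\det M\le\int\bar v\cdot(M-\Id)\bar v\;h\ud\kappa+2\Ent_\kappa(h).
\]
\end{lemma}

\begin{proof}
Let $N$ be the lower right $d\times d$ block of $M$, and let $s=\det M/\det N$ be its Schur complement. Completing the square gives $\bar v\cdot M\bar v=s+(v-v_0)\cdot N(v-v_0)$ for some $v_0\in\RR^d$. Since $\e^{1-s}\le1/s$,
\[
 \int\e^{-\frac12\bar v\cdot(M-\Id)\bar v}\ud\kappa=\e^{(1-s)/2}(\det N)^{-1/2}\le(\det M)^{-1/2}.
\]
Now apply \ref{F:gibbs} with $f=-\frac12\bar v\cdot(M-\Id)\bar v$.
\end{proof}

For the rest of this subsection, $(g,W)$ is a finite-action pair with $\Ent_{\muT}(g)<\infty$, and $W=gA$. Write $g(z,v)=q(z)h_z(v)$, where $q=\int g\ud\kappa$, and $h_z=1$ if $q(z)=0$. Let $\EE$ denote integration against the probability measure $w\,g\ud t\ud\mu$. Under this measure, $z$ has law $\nu:=q\sigma$, and $v$ has conditional law $h_z\kappa$. The weighted entropy splits into two finite nonnegative parts:
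\begin{equation}\label{eq:split}
 \int_0^Tw\Ent_\mu(g_t)\ud t=E_x+E_v,\qquad E_x:=\EE\log q,\quad E_v:=\EE\Ent_\kappa(h_z).
\end{equation}
The same splitting at each time, together with \ref{F:tal}, shows that $\abs x^2+\abs v^2\in L^1(g\muT)$. By \eqref{eq:w}, it follows that $x$, $v$, $A$, and
\[
 B:=A+\frac{w'}{w}\,v
\]
are square integrable under $\EE$.

\begin{lemma}[Testing against a convex function]\label{lem:test}
Let $K\subset\Omega$ be compact and convex, and let $\Phi:\RR^{1+d}\to\RR$ be convex with $\nabla\Phi\in K$ a.e. Write $\xi=\nabla\Phi(z)-z=(\xi^t,\xi^x)\in\RR\times\RR^d$. Then
\begin{equation}\label{eq:test}
 \EE\bigl[\bar v\cdot(\nabla^2\Phi-\Id)\bar v+\bar U-\bar U(\nabla\Phi)\bigr]\le-\EE[B\cdot\xi^x].
\end{equation}
\end{lemma}

\begin{proof}
Call the integrand on the left $S$. There is a constant $C_K$, independent of $\Phi$, such that
\begin{equation}\label{eq:dom}
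 S\ge-\abs v^2-C_K,\qquad \abs\xi\le\abs x+C_K.
\end{equation}
In particular, both sides of \eqref{eq:test} are well defined.

Suppose first that $\Phi$ is smooth. We have $\partial_t+\La=\bar v\cdot\nabla_z-\nabla U\cdot\nabla_v$, $\nabla_v(\bar v\cdot\xi)=\xi^x$, and $\nabla\bar U=(-w'/w,\nabla U)$. Therefore
\begin{align*}
 \frac1w(\partial_t+\La+A\cdot\nabla_v)(w\,\bar v\cdot\xi)
 &=\bar v\cdot(\nabla^2\Phi-\Id)\bar v+\frac{w'}w(\xi^t+v\cdot\xi^x)+(A-\nabla U)\cdot\xi^x\\
 &=\bar v\cdot(\nabla^2\Phi-\Id)\bar v-\nabla\bar U\cdot\xi+B\cdot\xi^x\\
 &\ge S+B\cdot\xi^x,
\end{align*}
where the last step is the convexity of $\bar U$ between $z$ and $\nabla\Phi(z)=z+\xi$. Since $w(0)=w(T)=0$, we may take $\zeta=\chi_R\,w\,\bar v\cdot\xi$ in \eqref{eq:weak}. As $\La\chi_R=0$, this gives
\[
 \EE[\chi_RS]\le-\EE[\chi_R\,B\cdot\xi^x]-\EE[(\bar v\cdot\xi)\,A\cdot\nabla_v\chi_R].
\]
By \eqref{eq:cutoff}, the last integrand is dominated by the integrable function $C\abs\xi\abs A$, and it tends to zero pointwise. Let $R\to\infty$. Fatou's lemma on the left, which \eqref{eq:dom} permits, and dominated convergence on the right give \eqref{eq:test}.

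For general $\Phi$, the function $\Phi^\eps$ is smooth and convex, and $\nabla\Phi^\eps\in K$ because $K$ is convex. Apply \eqref{eq:test} to $\Phi^\eps$ and let $\eps\to0$. By \ref{F:alex} and \eqref{eq:dom}, Fatou's lemma and dominated convergence apply once more.
\end{proof}

\begin{proposition}[Weighted space-time LSI]\label{prop:weighted}
For every $T>0$ and every finite-action pair with $\Ent_{\muT}(g)<\infty$,
\begin{equation}\label{eq:weighted}
 \int_0^Tw\Ent_\mu(g_t)\ud t\le10\Bigl[\Lambda_T\,I_{v,T}(g)+\frac1\rho J_T(g,W)\Bigr].
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: transport in space-time.}
For $n\ge3$, let $K_n=[T/n,T-T/n]\times\{\abs x\le n\}$, and let $\sigma_n$ be $\sigma$ conditioned on $K_n$. Let $\Phi$ be given by \ref{F:brenier} for the pair $(\nu,\sigma_n)$. For $\nu$-a.e.\ $z$, the matrix $\nabla^2\Phi(z)$ is then positive definite and
\[
 \log q+\log\sigma(K_n)=\log\det\nabla^2\Phi+\bar U-\bar U(\nabla\Phi).
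\]
Bound the determinant by Lemma~\ref{lem:gauss} with $h=h_z$, integrate against $\nu$, and apply Lemma~\ref{lem:test}. Put $\bar B(z)=\int Bh_z\ud\kappa$. Since $\xi$ depends only on $z$, we get
\[
 E_x+\log\sigma(K_n)\le2E_v-\EE[B\cdot\xi^x]\le2E_v+\norm{\bar B}_{L^2(\nu)}\,W_2(\nu,\sigma_n).
\]
As $n\to\infty$, $\sigma_n\to\sigma$ weakly and with second moments, hence in $W_2$. Thus
\begin{equation}\label{eq:hwi}
 E_x\le2E_v+\norm{\bar B}_{L^2(\nu)}\,W_2(\nu,\sigma).
\end{equation}

\emph{Step 2: Talagrand's inequality.}
The measures $\nu$ and $\sigma$ have the same time marginal $w\ud t$. Coupling them at equal times and using \ref{F:tal} gives
\[
 W_2^2(\nu,\sigma)\le\int_0^Tw\,W_2^2(q_t\mux,\mux)\ud t\le\frac2\rho E_x .
\]
The last term of \eqref{eq:hwi} is therefore at most $\frac12E_x+\rho^{-1}\norm{\bar B}_{L^2(\nu)}^2$. Since $E_x$ is finite,
\begin{equation}\label{eq:absorbed}
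 E_x+E_v\le5E_v+\frac2\rho\norm{\bar B}_{L^2(\nu)}^2 .
\end{equation}

\emph{Step 3: the velocity terms.}
Let $m(z)=\int vh_z\ud\kappa$. Taking $f=m\cdot v$ in \ref{F:gibbs} gives $\abs m^2\le2\Ent_\kappa(h_z)$. By the Gaussian LSI, for a.e.\ $t$,
\[
 \int\abs m^2q_t\ud\mux\le2\int\Ent_\kappa(h_{t,x})\,q_t\ud\mux\le I_v(g_t).
\]
Together with \eqref{eq:w} and Jensen's inequality, this yields $E_v\le I_{v,T}(g)$ and
\[
 \norm{\bar B}_{L^2(\nu)}^2\le2\,\EE\abs A^2+2\int_0^T\frac{(w')^2}{w}I_v(g_t)\ud t\le4J_T(g,W)+\frac{16\pi^2}{T^2}I_{v,T}(g).
\]
Insert these bounds into \eqref{eq:absorbed}, and note that $5+32\pi^2/(\rho T^2)\le10\Lambda_T$. By \eqref{eq:split}, this proves \eqref{eq:weighted}.
\end{proof}

\subsection{Removing the weight}
Formally, $\frac{\ud}{\ud t}\Ent_\mu(g_t)=\int W_t\cdot\nabla_v\log g_t\ud\mu$. We need only the resulting bound on the oscillation of the entropy, which follows from the standard renormalization argument.

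\begin{lemma}[Entropy oscillation]\label{lem:osc}
Let $(g,W)$ be a finite-action pair. For all $s,t$ outside a null subset of $(0,T)$,
\begin{equation}\label{eq:osc}
 \Ent_\mu(g_t)\le\Ent_\mu(g_s)+T\sqrt{I_{v,T}(g)\,J_T(g,W)}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\theta_N\in C_c^\infty((0,\infty))$ with $0\le\theta_N\uparrow1$. Define $\beta=\beta_N$ by $\beta(1)=\beta'(1)=0$ and $\beta''(u)=\theta_N(u)/u$. Each $\beta_N$ is smooth and Lipschitz, and $0\le\beta_N(u)\uparrow u\log u-u+1$ for $u\ge0$.

Mollify \eqref{eq:path} in $(t,x,v)$. By \ref{F:fried}, $(\partial_t+\La)g^\eps=\nabla_v^*W^\eps+c_\eps$ with $c_\eps\to0$ in $L^1_{\rm loc}$. The chain rule gives
\[
 (\partial_t+\La)\beta(g^\eps)-\nabla_v^*\bigl(\beta'(g^\eps)W^\eps\bigr)=\beta''(g^\eps)\,\nabla_vg^\eps\cdot W^\eps+\beta'(g^\eps)c_\eps .
\]
By the Cauchy--Schwarz inequality, $\abs{F^\eps}^2\le g^\eps\,(\abs F^2/g)^\eps$ for $F=\nabla_vg$ and for $F=W$. Since $0\le u\beta''(u)\le1$, the first term on the right is bounded in absolute value by
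\[
 \sqrt{(\abs{\nabla_vg}^2/g)^\eps\,(\abs W^2/g)^\eps},
\]
which converges in $L^1_{\rm loc}$ to $\abs{\nabla_vg}\abs W/g$. Letting $\eps\to0$, we find that the distribution
\[
 r:=(\partial_t+\La)\beta(g)-\nabla_v^*\bigl(\beta'(g)W\bigr)
\]
is a function with $\abs r\le\abs{\nabla_vg}\abs W/g$. By Lemma~\ref{lem:balance}, the essential oscillation of $t\mapsto\int\beta_N(g_t)\ud\mu$ is at most $T\int\abs r\ud\muT\le T\sqrt{I_{v,T}(g)J_T(g,W)}$. Let $N\to\infty$ and use monotone convergence.
\end{proof}

\begin{theorem}[Space-time logarithmic Sobolev inequality]\label{thm:stlsi}
Suppose that Assumption~\ref{ass} holds, and let $T>0$. Let $g$ be a measurable path of probability densities with respect to $\mu$ such that $\Ent_\mu(g_t)<\infty$ on a set of times of positive measure. Then
\[
 \Ent_{\muT}(g)\le18\Bigl[\Lambda_T\,I_{v,T}(g)+\frac1\rho\mathcal A_T(g)\Bigr],
\]
where $\Lambda_T=\max\{1,64/(\rho T^2)\}$ equals $1$ for $T\ge8\rho^{-1/2}$.
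\end{theorem}

\begin{proof}
We may assume that the right-hand side is finite. It suffices to prove the bound with $J_T(g,W)$ in place of $\mathcal A_T(g)$, for each finite-action pair $(g,W)$. By Lemma~\ref{lem:osc}, $\Ent_\mu(g_t)$ is essentially bounded, so Proposition~\ref{prop:weighted} applies on $(0,T)$ and on every subinterval.

Let $T\le16\rho^{-1/2}$. Integrating \eqref{eq:osc} against $T^{-1}w(s)\ud s\ud t$ gives
\[
 \Ent_{\muT}(g)\le\int_0^Tw\Ent_\mu(g_s)\ud s+8\Bigl[I_{v,T}(g)+\frac1\rho J_T(g,W)\Bigr],
\]
and \eqref{eq:weighted} finishes this case. If $T>16\rho^{-1/2}$, divide $(0,T)$ into equal intervals of length between $8\rho^{-1/2}$ and $16\rho^{-1/2}$. Apply the first case on each of them, and average.
\end{proof}

\begin{remark}[Comparison of the statements]
In \cite[Theorems 3.7 and 3.13, Corollary 3.14]{LL}, the constant is $C_{\rm ST}=80M^2+16M+2\ge98$ and $T\ge(32M+4)\rho^{-1/2}$, where $M=\max\{\Gamma,\Gamma^{-1}\}$ and $\gamma=\Gamma\sqrt\rho$. Each of these results assumes that the entropy is at least locally integrable in time, so Theorem~\ref{thm:stlsi} contains all three. The first of them writes the action as $T^{-1}\int_0^T\norm{(\partial_t+\La)g_t}_{-1,g_t}^2\ud t$, where $\norm\cdot_{-1,g_t}$ is dual to $\zeta\mapsto\norm{\nabla_v\zeta}_{L^2(g_t\mu)}$. When this quantity is finite, the Riesz representation theorem in $L^2(g\muT)$ supplies a driving current whose cost is no larger.
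\end{remark}

\section{The time-interpolation estimate}\label{sec:interpolation}

Fix $\gamma,T>0$. We use the standard properties of the Langevin semigroup for a smooth confining potential; see \cite[Chapter 5]{HN} for its construction. The transition semigroup of \eqref{eq:sde} is $\Pt_t^*=\e^{t(\La+\gamma\Ls)}$, and its $L^2(\mu)$-adjoint $\Pt_t$ is its conjugate under $v\mapsto-v$. Both are Markov semigroups that preserve $\mu$, and both are strongly continuous and contractive on $L^p(\mu)$ for $1\le p<\infty$.

Let $\varphi,\psi$ be measurable functions with values in a compact subset of $(0,\infty)$. Following \cite[Section 4]{LL}, set
\[
 \varphi_t=\Pt_t\varphi,\qquad\psi_t=\Pt_{T-t}^*\psi,\qquad Z=\int\psi\,\Pt_T\varphi\ud\mu=\int\varphi_t\psi_t\ud\mu,\qquad G_t=\frac{\varphi_t\psi_t}Z .
\]
The functions $\varphi_t,\psi_t$ obey the same upper and lower bounds as $\varphi,\psi$, and they solve
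\begin{equation}\label{eq:fb}
 (\partial_t+\La)\varphi_t=\gamma\Ls\varphi_t,\qquad(\partial_t+\La)\psi_t=-\gamma\Ls\psi_t .
\end{equation}
They are smooth on $(0,T)\times\RR^{2d}$ by H\"ormander's theorem~\cite{Hormander}. Integrate the identity $(\partial_t+\La-\gamma\Ls)\varphi_t^2=-2\gamma\abs{\nabla_v\varphi_t}^2$ against $\chi_R$ and use \eqref{eq:cutoff}. This shows that $\nabla_v\varphi_t\in L^2(\muT)$, and in the same way $\nabla_v\psi_t\in L^2(\muT)$. Hence the forward and backward dissipations
\[
 D_\varphi=\gamma\int_0^T\!\!\int G_t\abs{\nabla_v\log\varphi_t}^2\ud\mu\ud t,\qquad
 D_\psi=\gamma\int_0^T\!\!\int G_t\abs{\nabla_v\log\psi_t}^2\ud\mu\ud t
\]
are finite. The identities in the next lemma are those of \cite[Section 4]{LL}; we include a proof.

\begin{lemma}[Interpolation identities]\label{lem:interp}
The current $W=\gamma G_t(\nabla_v\log\psi_t-\nabla_v\log\varphi_t)$ drives $G$. The functions
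\[
 a(t)=\int G_t\log\varphi_t\ud\mu,\qquad b(t)=\int G_t\log\psi_t\ud\mu
\]
are respectively nonincreasing and nondecreasing on $[0,T]$, and
\begin{equation}\label{eq:ab}
 a(0)-a(T)=D_\varphi,\qquad b(T)-b(0)=D_\psi,\qquad \Ent_\mu(G_t)=a(t)+b(t)-\log Z .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $\beta$ on $(0,\infty)$, the equations \eqref{eq:fb} and the product rule give
\[
 (\partial_t+\La)\bigl(\beta(\varphi_t)\psi_t\bigr)
 =\gamma\nabla_v^*\bigl(\beta(\varphi_t)\nabla_v\psi_t-\psi_t\nabla_v\beta(\varphi_t)\bigr)-\gamma\beta''(\varphi_t)\psi_t\abs{\nabla_v\varphi_t}^2 .
\]
The choice $\beta(u)=u$ proves the first claim. The choice $\beta(u)=u\log u$ and Lemma~\ref{lem:balance} give $a'=-\gamma\int G_t\abs{\nabla_v\log\varphi_t}^2\ud\mu$. Exchanging $\varphi_t$ with $\psi_t$ and $\gamma$ with $-\gamma$ gives $b'=\gamma\int G_t\abs{\nabla_v\log\psi_t}^2\ud\mu$. Both $a$ and $b$ are continuous on $[0,T]$, by strong continuity and the uniform bounds. The last identity in \eqref{eq:ab} follows from the definition of $G_t$.
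\end{proof}

\begin{proposition}[Endpoint entropy bound]\label{prop:endpoint}
With $\alpha_T$ as in \eqref{eq:intro-hyper},
\begin{equation}\label{eq:endpoint}
 (\alpha_T-1)\Ent_\mu(G_T)\le D_\varphi+\alpha_TD_\psi .
\end{equation}
\end{proposition}

\begin{proof}
Since $\nabla_v\log G_t=\nabla_v\log\psi_t+\nabla_v\log\varphi_t$, the parallelogram law gives
\[
 I_{v,T}(G)+\gamma^{-2}J_T(G,W)=\frac2{\gamma T}(D_\varphi+D_\psi).
\]
Thus $(G,W)$ is a finite-action pair, and its entropy is finite because $G$ is bounded. By Proposition~\ref{prop:weighted},
\[
 \int_0^Tw\Ent_\mu(G_t)\ud t\le\frac{20}{\gamma T}\max\Bigl\{\Lambda_T,\frac{\gamma^2}\rho\Bigr\}(D_\varphi+D_\psi)=\frac{D_\varphi+D_\psi}{\alpha_T-1}.
\]
Lemma~\ref{lem:interp} gives $\Ent_\mu(G_T)\le\Ent_\mu(G_t)+D_\psi$ for every $t$. Integrating this against $w$ proves \eqref{eq:endpoint}.
\end{proof}

\section{Hypocoercive hypercontractivity}\label{sec:hyper}

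In this section $p$ and $q$ are exponents, and $p'$ and $q'$ are their conjugates.

\begin{theorem}[One-step hypercontractivity]\label{thm:hyper}
Suppose that Assumption~\ref{ass} holds. Let $\gamma,T>0$ and $1<p<\infty$, and set $q=1+\alpha_T(p-1)$ with $\alpha_T$ as in \eqref{eq:intro-hyper}. Then $\norm{\Pt_Tf}_{L^q(\mu)}\le\norm f_{L^p(\mu)}$ for all $f\in L^p(\mu)$.
\end{theorem}

\begin{proof}
Take $\varphi,\psi$ as in Section~\ref{sec:interpolation}, with $\norm\varphi_{L^p(\mu)}=\norm\psi_{L^{q'}(\mu)}=1$, and write $E(t)=\Ent_\mu(G_t)$. Applying \ref{F:gibbs} to $p\log\varphi$ and to $q'\log\psi$ gives $a(0)\le E(0)/p$ and $b(T)\le E(T)/q'$. By \eqref{eq:ab}, $E(0)=E(T)+D_\varphi-D_\psi$ and
\begin{align*}
 \log Z=a(0)+b(T)-D_\psi-E(0)
 &\le\frac{E(T)}{q'}-\frac{E(0)}{p'}-D_\psi\\
 &=\Bigl(\frac1p-\frac1q\Bigr)E(T)-\frac{D_\varphi}{p'}-\frac{D_\psi}p .
\end{align*}
The choice of $q$ gives $\frac1p-\frac1q=\frac{\alpha_T-1}{p'q}$ and $\frac{\alpha_T}{p'q}=\frac1{pq'}$. Hence, by \eqref{eq:endpoint},
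\[
 \log Z\le\frac{D_\varphi}{p'q}+\frac{D_\psi}{pq'}-\frac{D_\varphi}{p'}-\frac{D_\psi}p\le0 .
\]
By homogeneity, $\int\psi\,\Pt_T\varphi\ud\mu\le\norm\varphi_{L^p(\mu)}\norm\psi_{L^{q'}(\mu)}$. This extends to bounded nonnegative $\varphi,\psi$ by adding a small constant, and then to all nonnegative $\varphi,\psi$ by monotone convergence. Duality and $\abs{\Pt_Tf}\le\Pt_T\abs f$ complete the proof.
\end{proof}

\begin{corollary}[Iteration and R\'enyi decay]\label{cor:renyi}
Let $t\ge0$, $n=\lfloor t/T\rfloor$, and $p>1$. Then
\begin{equation}\label{eq:iter}
 \norm{\Pt_tf}_{L^q(\mu)}\le\norm f_{L^p(\mu)}\qquad\text{for }1\le q\le1+\alpha_T^n(p-1).
\end{equation}
For a probability density $f$, let $\nu_t=(\Pt_tf)\mu$ and $\Ren_q(\nu_t\mid\mu)=q'\log\norm{\Pt_tf}_{L^q(\mu)}$. Then $\Ren_q(\nu_t\mid\mu)\le(q'/p')\Ren_p(\nu_0\mid\mu)$ for $q>1$ in the range \eqref{eq:iter}. Moreover, for every $q>1$,
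\begin{equation}\label{eq:renyi}
 \Ren_q(\nu_t\mid\mu)\le q\,\alpha_T^{-n}\,\Ren_q(\nu_0\mid\mu).
\end{equation}
In particular, with $\lambda=\min\{\gamma,\rho/\gamma\}$,
\[
 \Ren_q(\nu_t\mid\mu)\le\tfrac75\,q\,\e^{-\lambda t/24}\,\Ren_q(\nu_0\mid\mu).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:hyper} $n$ times, and then use the contractivity of $\Pt_{t-nT}$ and the monotonicity of the norms. This gives \eqref{eq:iter}, and taking logarithms gives the first R\'enyi bound. For \eqref{eq:renyi}, choose $p=1+\alpha_T^{-n}(q-1)\le q$. Then $q'/p'\le q\alpha_T^{-n}$ and $\Ren_p\le\Ren_q$. Finally, take $T=8/\lambda\ge8\rho^{-1/2}$. Then $\alpha_T=7/5$, and $\log(7/5)>1/3$.
\end{proof}

\begin{remark}[Kinetic scaling]
Let $\gamma=\Gamma\sqrt\rho$ and $T=\tau\rho^{-1/2}$ with $\tau\ge8$. Then
\[
 \alpha_T-1=\frac\tau{20}\min\{\Gamma,\Gamma^{-1}\}\ge\frac{\Gamma\tau}{20(1+\Gamma^2)}.
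\]
The factor $\alpha_{\Gamma,\tau}$ of \cite[Theorem 5.2]{LL} satisfies
\[
 \alpha_{\Gamma,\tau}-1=\frac{2\Gamma\tau}{4C_{\rm ST}(1+\Gamma^2)+\Gamma\tau}\le\frac{\Gamma\tau}{196(1+\Gamma^2)}.
\]
Thus Theorem~\ref{thm:hyper} and Corollary~\ref{cor:renyi} contain the hypercontractive and R\'enyi estimates of \cite[Section 5]{LL}, including their explicit constants.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAMN} D.~Albritton, S.~Armstrong, J.-C.~Mourrat, and M.~Novack, \emph{Variational methods for the kinetic Fokker--Planck equation}, Anal. PDE \textbf{17} (2024).

\bibitem{BE} D.~Bakry and M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985.

\bibitem{BouRabee} N.~Bou-Rabee, \emph{Breaking resonance: Square-root acceleration for Metropolis-adjusted randomized Hamiltonian Monte Carlo}, arXiv:2611.32322 (2026).

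\bibitem{Brenier} Y.~Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. \textbf{44} (1991).

\bibitem{CLW} Y.~Cao, J.~Lu, and L.~Wang, \emph{On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics}, Arch. Ration. Mech. Anal. \textbf{247} (2023).

\bibitem{Cordero} D.~Cordero-Erausquin, \emph{Some applications of mass transport to Gaussian-type inequalities}, Arch. Ration. Mech. Anal. \textbf{161} (2002).

\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989).

\bibitem{Gross} L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975).

\bibitem{HN} B.~Helffer and F.~Nier, \emph{Hypoelliptic estimates and spectral theory for Fokker--Planck operators and Witten Laplacians}, Lecture Notes in Math. 1862, Springer, 2005.

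\bibitem{Hormander} L.~H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967).

\bibitem{LL} B.~Li and J.~Lu, \emph{Space-time log-Sobolev inequality and hypocoercive hypercontractivity for underdamped Langevin dynamics}, arXiv:2605.25083 (2026).

\bibitem{LLHWI} B.~Li and J.~Lu, \emph{Space-time HWI inequalities and the Wasserstein current for kinetic equations}, arXiv:2611.04831 (2026).

\bibitem{Lu} J.~Lu, \emph{A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics}, arXiv:2605.01933 (2026).

\bibitem{McCann} R.~J.~McCann, \emph{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997).

\bibitem{MSWW} S.~Mitra, V.~Srinivasan, X.~Wang, and A.~Wibisono, \emph{Accelerated mixing time of randomized Hamiltonian Monte Carlo}, arXiv:2607.12902 (2026).

\bibitem{MW} P.~Monmarch\'e and L.~Wang, \emph{On the entropic convergence for piecewise deterministic samplers: speedup and obstruction}, arXiv:2606.26086 (2026).

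\bibitem{Nelson} E.~Nelson, \emph{The free Markoff field}, J. Funct. Anal. \textbf{12} (1973).

\bibitem{Neveu} J.~Neveu, \emph{Sur l'esp\'erance conditionnelle par rapport \`a un mouvement brownien}, Ann. Inst. H. Poincar\'e Sect. B \textbf{12} (1976).

\bibitem{Ober} S.~Oberd\"orster, \emph{High-probability uniform mixing via Dobrushin contraction and accelerated Hamiltonian Monte Carlo}, arXiv:2611.21305 (2026).

\bibitem{OV} F.~Otto and C.~Villani, \emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal. \textbf{173} (2000).

\bibitem{Serre} D.~Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018); arXiv:1705.00331.

\bibitem{VillaniTopics} C.~Villani, \emph{Topics in optimal transportation}, Grad. Stud. Math. 58, Amer. Math. Soc., 2003.

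\bibitem{VillaniHypo} C.~Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. \textbf{202} (2009).

\bibitem{Wang} F.-Y.~Wang, \emph{Hypercontractivity and applications for stochastic Hamiltonian systems}, J. Funct. Anal. \textbf{272} (2017).

\end{thebibliography}

\end{document}
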